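\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\ex}{\mathbb E}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\calh}{\mathcal H}
\newcommand{\calf}{\mathcal F}

\title{Random linear equations near the clustering threshold:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gao and Molloy showed that, at density $n^{-\delta}$ above the clustering threshold of random $r$-XORSAT, the step size needed to move around a cluster is $n^{\Theta(\delta)}$, while leaving a cluster takes a step of size $n^{1-O(\delta)}$. Their argument rests on bounds for the stripping number of a random hypergraph near its $k$-core threshold, and for the depth of its non-core vertices. We give short proofs of all these theorems.

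The main simplification is in the bound on the depth. We condition on the whole run of the stripping process, except for the location of those deleted incidences that leave their vertex with degree at least $k$. These locations turn out to be independent, and the bound follows from a first-order recursion. Our lower bound on the step size also holds just below the threshold, as Gao and Molloy conjectured.
\end{abstract}

\section{Introduction}

Once a random constraint satisfaction problem has enough constraints, its solutions are expected to fall into \emph{clusters}. Small changes suffice to explore a cluster, but only a large change leads out of it. For random linear equations over GF(2), also called $r$-XORSAT, this picture is a theorem~\cite{AM,IKKM}. The clusters appear together with the 2-core of the underlying hypergraph. At any constant distance above that threshold, a.a.s.\footnote{Asymptotically almost surely, that is, with probability $1-o(1)$ as $n\to\infty$.} steps of size $O(\log n)$ connect each cluster, and different clusters are at linear distance.

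Gao and Molloy~\cite{GM} described the clusters at distance $n^{-\delta}$ above the threshold. Their paper has four main theorems, two on hypergraph cores and two on clusters. We reprove all four, over the full ranges of parameters stated there. The proofs use standard concentration inequalities and one result on random equations, namely that the system has a solution at these densities.

\subsection{Cores of hypergraphs}

Let $\calh_r(n,p)$ be the random hypergraph on $n$ vertices that contains each $r$-set as an edge with probability $p$, independently. The \emph{$k$-core} of a hypergraph is its largest subhypergraph of minimum degree at least $k$. Throughout, $r,k\ge2$ are fixed and $(r,k)\ne(2,2)$. For $p=c/n^{r-1}$, the threshold for a non-empty $k$-core is~\cite{PSW,Mol,Kim}\footnote{The corresponding formula in~\cite{GM} has $k$ in place of $k-1$. This misprint is corrected in~\cite{GM1}.}
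\[
c_{r,k}=(r-1)!\,\min_{x>0}h(x),\qquad\text{where}\quad h(x)=\frac{x}{f(x)^{r-1}},\quad f(x)=\Pr(\Po(x)\ge k-1).
\]

\begin{definition}
A \emph{round} of parallel stripping removes every vertex of degree less than $k$, with its edges. We write $S_i$ for the set removed in round $i$, and say that its vertices have \emph{level} $i$. The \emph{stripping number} $s=s(H)$ is the number of rounds needed to reach the $k$-core of $H$.
\end{definition}

\begin{definition}
A \emph{stripping sequence} removes vertices, with their edges, one by one, each having degree less than $k$ when its turn comes. The \emph{depth} of a non-core vertex is the least length of a stripping sequence that ends with it.
\end{definition}

\begin{theorem}\label{t:strip}
Let $0<\delta<\frac12$ and $H=\calh_r(n,c/n^{r-1})$.
\begin{enumerate}
\item[(a)] If $|c-c_{r,k}|\le n^{-\delta}$, then a.a.s.\ $s(H)=\Omega(n^{\delta/2})$.
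\item[(b)] If $c=c_{r,k}+n^{-\delta}$, then a.a.s.\ $s(H)=O(n^{\delta/2}\log n)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:depth}
There is $K=K(r,k)$ such that, if $0<\delta<\frac12$ and $c=c_{r,k}+n^{-\delta}$, then a.a.s.\ the largest depth of a non-core vertex of $\calh_r(n,c/n^{r-1})$ is $\Omega(n^{\delta/2})$ and at most $n^{K\delta}$.
\end{theorem}

\subsection{Clusters of solutions}

Now let $r\ge3$ and $k=2$. The random system $X_r(n,p)$ has a variable for each vertex of $\calh_r(n,p)$ and an equation for each edge. The equation sets the sum of the variables in the edge equal to an independent uniform element of GF(2). The following notions are due to Achlioptas and Molloy~\cite{AM}.

\begin{definition}
A \emph{flippable cycle} of length $\ell\ge2$ is a set of $\ell$ vertices $u_1,\dots,u_\ell$ for which there are distinct edges $a_1,\dots,a_\ell$ such that the edges containing $u_i$ are exactly $a_i$ and $a_{i+1}$ (indices modulo $\ell$). A \emph{core flippable cycle} is a flippable cycle of the 2-core. Two solutions are in the same \emph{cluster} if every 2-core variable on which they differ lies on a core flippable cycle. They are \emph{$d$-connected} if one can pass from one to the other through solutions, changing at most $d$ variables at a time.
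\end{definition}

\begin{theorem}\label{t:clusters}
For $r\ge3$ there is $\kappa=\kappa(r)$ such that, if $\delta>0$ and $c=c_{r,2}+n^{-\delta}$, then a.a.s.\ the following hold in $X_r(n,c/n^{r-1})$.
\begin{enumerate}
\item[(a)] Any two solutions in the same cluster are $n^{\kappa\delta}$-connected.
\item[(b)] No two solutions in different clusters are $\frac12n^{1-r\delta}$-connected. If $\delta<\frac13$, they are not even $(n^{1-\delta}/\log^2n)$-connected.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:tight}
If $r\ge3$, $0<\delta<\frac12$ and $|c-c_{r,2}|\le n^{-\delta}$, then a.a.s.\ $X_r(n,c/n^{r-1})$ has two solutions in the same cluster that are not $n^{\delta/4}$-connected.
\end{theorem}

The last two theorems are somewhat stronger than those of~\cite{GM}. The second sentence of Theorem~\ref{t:clusters}(b) does not appear there, and Theorem~\ref{t:tight} appears with exponent $\delta/20$, for $c=c_{r,2}+n^{-\delta}$ only. A bound $n^{\Omega(\delta)}$ below the threshold was conjectured in~\cite{GM2}, for the model with a fixed number of equations. Our proof covers that model too.

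\subsection{Related work}

The results of~\cite{GM} were published in expanded form as~\cite{GM1,GM2}. The first of these also shows that Theorem~\ref{t:strip}(b) is tight, and Gao~\cite{Gao} gives upper bounds below the threshold. We do not reprove those additions. The growth of the smallest changes to a solution, as the threshold is approached, had been studied earlier by statistical physics methods~\cite{MS,Sem}.

The proof in~\cite{GM} starts from Kim's estimate of the size of the core~\cite{Kim} and derives two-sided bounds on the ratio between consecutive levels. It then analyses the random hypergraphs inside and between levels, applies a Talagrand-type inequality, and solves a second-order recurrence. A further branching process argument gives the lower bound on the step size.

Our proof avoids these steps. For the depth, we need to know only that the core is large, that there are few rounds, and that $O(n/i)$ edges are deleted from round $i$ onwards. Lemma~\ref{l:silent} then reduces the problem to sums of independent indicators. For the clusters, a single first moment bound gives both the separation and, by a pigeonhole argument, Theorem~\ref{t:tight}.

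Several ingredients are borrowed. From~\cite{GM} we take the edge-by-edge stripping process, the drift argument for Theorem~\ref{t:strip}(b), and the plan of exposing the levels first and then exploring backwards from a vertex. Lemma~\ref{l:silent} is a refinement of their exposure. Lemma~\ref{l:profile} is a quantitative form of the method of Janson and Luczak~\cite{JL}, and we prove it with Kim's cut-off line~\cite{Kim}. The back substitution in Lemma~\ref{l:repair} and the count of flippable cycles follow~\cite{AM,GM}; see also~\cite{IKKM}. The rest of Lemma~\ref{l:count} is the usual weight enumerator calculation for low-density parity-check codes, as in~\cite{DRU}.

\medskip\noindent\emph{Notation.} Implicit constants depend only on $r$ and $k$, and $n$ is large in terms of $\delta$. A factor $\Theta(1)$ is positive. Unless stated otherwise, $0<\delta<\frac12$. We put
\[
\eps=n^{-\delta},\qquad \eta=n^{-1/2}\log n=o(\eps).
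\]

\section{Estimating the stripping number}

We use the allocation-partition model of Cain and Wormald~\cite{CW}. Take $rm$ numbered \emph{points}, where $m=\Theta(n)$. Allocate each point to a uniformly random vertex, independently. Independently of the allocation, choose a uniformly random partition of the points into $m$ \emph{edges} of size $r$. The degree of a vertex is its number of points.

The edges behave as $m$ independent uniform $r$-tuples of vertices. So the hypergraph is simple with probability $\Omega(1)$, and given that it is simple, it is uniform among those with $m$ edges. Hence a.a.s.\ statements carry over to that uniform model, and then to $\calh_r(n,p)$ by conditioning on the number of edges.

Let $\lambda=rm/n$ and $\lambda^*=\min h$. In $\calh_r(n,c/n^{r-1})$, a.a.s.\ $\lambda=c/(r-1)!+O(\eta)$. We may therefore assume throughout that
\[
|\lambda-\lambda^*|\le r\eps .
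\]
When $c=c_{r,k}+n^{-\delta}$ we may also assume that $\lambda-\lambda^*\ge\eps/r!$. We call this the \emph{supercritical case}.

A vertex, and each of its points, is \emph{light} if its current degree is less than $k$, and \emph{heavy} otherwise. We carry out parallel stripping one edge at a time, leaving isolated vertices in place.

\begin{quote}
\textbf{STRIP.} For $i=1,2,\dots$, let $S_i$ be the set of light vertices outside $S_1\cup\dots\cup S_{i-1}$. Stop if $S_i$ is empty. Otherwise, as long as $S_i$ has a point left, declare its lowest numbered point \emph{active} and delete the edge containing that point.
\end{quote}

Each deletion is a \emph{step}. Step $j$ deletes an edge $e_j$, whose active point lies in a vertex $v_j$, and it leaves the configuration $G_j$ at \emph{time} $j$. Let $\tau$ be the total number of steps, so that $G_\tau$ is the $k$-core together with isolated vertices. Round $i$ runs from time $t(i)$ to time $t(i+1)$. Let $\calf_j$ consist of the allocation and $e_1,\dots,e_j$. Given $\calf_j$, the partition of the remaining points is uniform, and this stays true when $j$ is a stopping time.

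The configuration $G_j$ has $R_j=r(m-j)$ points. Let $L_j$ be its number of light points and $N_j$ its number of vertices of degree exactly $k$, and put
\[
\theta_j=(r-1)(k-1)kN_j/R_j .
\]
Round $i$ deletes every point that is light when it begins, and each step deletes between $1$ and $r$ such points. Thus
\begin{equation}\label{e:round}
t(i+1)-t(i)\ge L_{t(i)}/r,\qquad\text{and}\qquad t(i+1)-j\le L_j\quad\text{for }t(i)\le j\le t(i+1).
\end{equation}

We need a little calculus. Define
\[
\rho(x)=\frac{(r-1)xf'(x)}{f(x)}=\frac{(r-1)(k-1)\Pr(\Po(x)=k-1)}{f(x)}=\frac{(r-1)(k-1)}{\sum_{i\ge0}(k-1)!\,x^i/(k-1+i)!}.
\]
The last form shows that $\rho'<0$, and that $\rho$ falls from $(r-1)(k-1)>1$ to $0$. Let $\mu$ be the root of $\rho(\mu)=1$. Since $h'(x)=(1-\rho(x))h(x)/x$, we have $\lambda^*=h(\mu)>\mu$. Moreover, uniformly for $\mu/2\le x\le2\lambda^*$,
\begin{equation}\label{e:calc}
1-\rho(x)=\Theta(1)(x-\mu),\qquad h'(x)=\Theta(1)(x-\mu),\qquad h(x)-\lambda^*=\Theta(1)(x-\mu)^2 .
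\end{equation}

We measure time by the deterministic decreasing sequence
\[
x_j=\lambda(1-j/m)^{(r-1)/r}.
\]
As long as $x_j\ge\mu/2$, we have $R_j=\Theta(n)$ and $x_j-x_{j+1}=\Theta(1/n)$. The next lemma is proved in Appendix~\ref{a:profile}.

\begin{lemma}\label{l:profile}
A.a.s., for every $j\le\tau$ with $x_j\ge\mu/2$,
\[
L_j/n=\Theta(1)\bigl(h(x_j)-\lambda\bigr)+O(\eta),\qquad \theta_j\le\rho(x_j)+O(\eta),\qquad N_j=\Omega(n).
\]
\end{lemma}

So light points become scarce as $x_j$ approaches $\mu$, and the rounds become short. Let $J(w)$ be the set of $j$ with $w\le x_j-\mu\le2w$.

\begin{lemma}\label{l:slow}
There is a constant $A$ such that, if $A\sqrt\eps\le w=o(1)$, then a.a.s.:
\begin{enumerate}
\item[(a)] $\tau>\max J(w)$, and $\theta_j\le1-\Omega(w)$ for all $j\le\max J(w)$;
\item[(b)] $|J(w)|=\Theta(wn)$, and $L_j=\Theta(w^2n)$ for all $j\in J(w)$;
\item[(c)] $\Omega(1/w)$ rounds end at times in $J(w)$.
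\end{enumerate}
\end{lemma}

\begin{proof}
Let $j\le\tau$ and $x_j-\mu\ge w$. If $A$ is large, then Lemma~\ref{l:profile} and~\eqref{e:calc} give $L_j=\Theta((x_j-\mu)^2n)$ and $\theta_j\le1-\Omega(w)$. As $L_\tau=0$, parts (a) and (b) follow. By~\eqref{e:round}, the round in progress at any time in $J(w)$ ends within $O(w^2n)$ further steps. This gives (c).
\end{proof}

\begin{lemma}\label{l:super}
In the supercritical case there is $\gamma=\Theta(\sqrt\eps)$ such that a.a.s.:
\begin{enumerate}
\item[(a)] $x_j\ge\mu$ and $\theta_j\le1-\gamma$ for all $j\le\tau$, and the core has $\Omega(n)$ vertices;
\item[(b)] $s=O(\eps^{-1/2}\log n)$;
\item[(c)] $\tau-t(i)=O(n/i)$ for all $1\le i\le s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\nu\in(\mu,\lambda)$ satisfy $h(\nu)=\lambda$. By~\eqref{e:calc}, $\nu-\mu=\Theta(\sqrt\eps)$. Integrating $h'$ shows that, on $[\mu,\lambda]$, the difference $h(x)-\lambda$ has the sign of $x-\nu$ and has absolute value $\Omega((x-\nu)^2)$. Let $B$ be a large constant.

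(a) Suppose that $j\le\tau$ is the first time with $x_j<\nu-B\sqrt\eta$. Then $x_j\ge\mu$, since $\eta=o(\eps)$, and Lemma~\ref{l:profile} gives the absurd conclusion $L_j<0$. Hence
\begin{equation}\label{e:end}
x_\tau\ge\nu-B\sqrt\eta=\mu+\Theta(\sqrt\eps).
\end{equation}
The bound on $\theta_j$ now follows from Lemma~\ref{l:profile} and~\eqref{e:calc}. The core has at least $N_\tau=\Omega(n)$ vertices.

(b) Call step $j+1$ \emph{good} if $x_{j'}\ge\mu$ and $\theta_{j'}\le1-\gamma$ for all $j'\le j$. This is decided by $\calf_j$, and by (a), a.a.s.\ all steps are good. In a good step, expose the $r-1$ partners of the active point one at a time. Each makes its vertex light with probability at most $k(N_j+r)/(R_j-r)$. So, given $\calf_j$, the expected number of vertices made light is at most
\[
\frac{\theta_j}{k-1}+O(1/n)\le\frac{1-\gamma/2}{k-1}.
\]
Let $Y_0=|S_1|$, and let $Y_i$ count the vertices made light by good steps of round $i$. If round $i+1$ has a good step, then $|S_{i+1}|=Y_i$. So that round has at most $(k-1)Y_i$ good steps, and $\ex Y_{i+1}\le(1-\gamma/2)\ex Y_i$. For $i=\lceil4\gamma^{-1}\log n\rceil$ we get $\ex Y_i\le1/n$, so a.a.s.\ $S_{i+1}$ is empty.

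(c) Put $y_i=x_{t(i)}-\nu$. Suppose that $y_{i+1}\ge B\sqrt\eta$. Then $L_{t(i)}=\Omega(y_i^2n)$ by Lemma~\ref{l:profile}, and so $y_i-y_{i+1}=\Omega(y_i^2)$ by~\eqref{e:round}. Therefore
\[
\frac1{y_{i+1}}-\frac1{y_i}\ge\frac{y_i-y_{i+1}}{y_i^2}=\Omega(1).
\]
It follows that $y_i\le O(1/i+\sqrt\eta)$ for all $i\le s$. With~\eqref{e:end}, this gives $\tau-t(i)=O(n/i+n\sqrt\eta)$. Finally, $s\sqrt\eta=o(1)$ by (b), because $\delta<\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:strip}]
Part (a) is Lemma~\ref{l:slow}(c) with $w=A\sqrt\eps$. Part (b) is Lemma~\ref{l:super}(b).
\end{proof}

\section{Estimating the depth}

For a non-core vertex $u$, let $\phi(u)$ be the first time at which $u$ is light. The \emph{parents} of $u$ are the vertices $v_j$ such that $j\le\phi(u)$ and $e_j$ has a point in $u$. If $u\in S_{i+1}$ with $i\ge1$, then step $\phi(u)$ belongs to round $i$. So parents have lower levels than their children.

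Let $W(u)$ consist of $u$ and all its ancestors. Removing the parents of a vertex makes that vertex light. Hence $W(u)$, listed by increasing level, is a stripping sequence ending with $u$. We will bound $|W(u)|$.

Let $V_j$ be the set of heavy vertices at time $j$. Call a point of $e_j$ \emph{silent} if its vertex belongs to $V_j$, that is, if the vertex survives step $j$ as a heavy vertex. The points of $G_\tau$ are not silent. If $v_j$ is a parent of $u$, then either $j=\phi(u)$ or $e_j$ has a silent point in $u$.

The \emph{record} of a run of STRIP consists of the partition, the sequence of active points, the set of silent points, and the allocation of all the points that are not silent. The key fact is that the process never notices where the silent points are.

\begin{lemma}\label{l:silent}
The record determines every $V_j$, and hence the rounds, the levels and $\phi$. Given the record, the silent points are allocated independently, and each silent point of $e_j$ is uniform on $V_j$.
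\end{lemma}

\begin{proof}
We claim that $V_j$ is the set of vertices with at least $k$ non-silent points in $G_j$. Such vertices are certainly heavy. Conversely, let $u\in V_j$. If $u$ has no silent point in $G_j$, there is nothing to prove. Otherwise, consider the last step that deletes a silent point of $u$. After it, $u$ still has at least $k$ points, and none is silent. This proves the claim, and with it the first assertion.

Now, for every $j$, move the silent points of $e_j$ to arbitrary vertices of $V_j$. Consider the effect on some $G_j$. Each vertex of $V_j$ keeps $k$ non-silent points. A vertex outside $V_j$ neither gains nor loses a point of $G_j$, because $V_{j'}\subseteq V_j$ for $j'>j$. So every $G_j$ has the same light vertices as before, with the same points. STRIP chooses its active points from this information alone. By induction it performs the same steps, and so it produces the same record.

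Thus the allocations consistent with a given record form a product set, with a factor $V_j$ for each silent point of $e_j$. They are all equally likely.
\end{proof}

\begin{lemma}\label{l:W}
There is $K=K(r,k)$ such that, in the supercritical case, a.a.s.\ $|W(u)|\le n^{K\delta}$ for every non-core vertex $u$.
\end{lemma}

\begin{proof}
Condition on a record for which $|V_\tau|=\Omega(n)$ and parts (b) and (c) of Lemma~\ref{l:super} hold. Fix a vertex $u$, of level $q$ say. Put $b_i=|W(u)\cap S_i|$ and $U_i=b_i+\dots+b_q$, so that $b_q=1$.

Reveal the allocation of the silent points round by round, going backwards from round $q-1$. When we reach round $i$, we know the $U_{i+1}$ members of $W(u)$ of level greater than $i$. Let $X_i$ be the number of silent points of round $i$ that land on them. Every vertex of $W(u)\cap S_i$ is a parent of one of these members. So either it equals $v_{\phi(u')}$ for some $u'\in W(u)\cap S_{i+1}$, or it is the vertex $v_j$ for an edge $e_j$ that contributes to $X_i$. Hence
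\[
b_i\le b_{i+1}+X_i .
\]

By Lemma~\ref{l:silent}, given what has been revealed, $X_i$ is a sum of independent indicators with mean at most $r\,(t(i+1)-t(i))\,U_{i+1}/|V_\tau|$. Any sum $X$ of independent indicators has $\ex e^X\le e^{2\ex X}$, and so $\Pr(X\ge2\ex X+3\log n)\le n^{-3}$. There are at most $n^2$ pairs $(u,i)$. So a.a.s., for all of them,
\[
b_i\le b_{i+1}+O\!\left(\frac{t(i+1)-t(i)}{n}\right)U_{i+1}+3\log n .
\]
Add these inequalities for the indices $i,\dots,q-1$, using that $U_{i+1}\ge U_{i+2}\ge\cdots$. By Lemma~\ref{l:super}(c), there is a constant $C$ such that
\[
b_i\le 4s\log n+O\!\left(\frac{\tau-t(i)}{n}\right)U_{i+1}\le4s\log n+\frac Ci\,U_{i+1}.
\]
In other words, $U_i\le(1+C/i)U_{i+1}+4s\log n$. Therefore
\[
|W(u)|=U_1\le4s^2\log n\,\prod_{i=1}^s\Bigl(1+\frac Ci\Bigr)\le4s^2(es)^C\log n .
\]
The lemma follows, as $s=O(n^{\delta/2}\log n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:depth}]
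The upper bound is Lemma~\ref{l:W}. By induction on $i$, the $i$th vertex of any stripping sequence has level at most $i$. So a vertex of $S_s$ has depth at least $s$, and Theorem~\ref{t:strip}(a) gives the lower bound.
\end{proof}

\section{The clusters near the threshold}

From now on $k=2$ and $r\ge3$, so that $\theta_j=2(r-1)N_j/R_j$. A.a.s.\ all degrees are at most $\log n$, and we use this without further comment.

A set $Z$ of vertices is \emph{even} in a configuration if every edge has an even number of points in $Z$. If we do not name the configuration, we mean $G_0$. Flipping the variables of $Z$ turns a solution into a solution exactly when $Z$ is even. We write $+$ for symmetric difference; a sum of even sets is even.

A light vertex now has at most one point. So $v_1,\dots,v_\tau$ are distinct, and $v_j$ has one point in $e_j$ and none in $G_j$. The remaining non-core vertices are called \emph{free}.

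\begin{lemma}\label{l:repair}
Let $Y$ be even in $G_\tau$ and contain none of $v_1,\dots,v_\tau$. Then we can add some of these vertices to $Y$ to obtain an even set $\widehat Y$. Each added vertex lies in $W(v_j)$ for some $j$ such that $e_j$ meets $Y$.
\end{lemma}

\begin{proof}
For $j=\tau,\dots,1$ in turn, add $v_j$ if $e_j$ has an odd number of points in the current set. This corrects $e_j$ without affecting $G_j$, so the final set is even. If $v_j$ is added, then $e_j$ meets either $Y$ or an added vertex $v_{j'}$ with $j'>j$. In the second case, $v_{j'}$ has points in both $e_j$ and $e_{j'}$. It is therefore heavy at time $j-1$, and $v_j$ is one of its parents. The last assertion follows by induction.
\end{proof}

Our other tool is a first moment bound, proved in Appendix~\ref{a:count}.

\begin{lemma}\label{l:count}
Fix an allocation of $R=\Theta(n)$ points to $n$ vertices, and partition the points into edges uniformly at random. Suppose that the number $N$ of vertices of degree two satisfies $2(r-1)N/R\le1-\gamma$, where $n^{-1/4}\le\gamma\le\frac12$. There is a constant $a>0$ such that:
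\begin{enumerate}
\item[(a)] for $1\le\ell\le a\gamma^2n$, the expected number of even sets that consist of heavy vertices and have total degree $2\ell$ is $O(\ell^{1/2}e^{-\gamma\ell/2})$;
\item[(b)] the expected number of these sets that include a vertex of degree at least three is $O(\ell^2n^{-1/2}e^{-\gamma\ell/2})$;
\item[(c)] for every $\ell\ge2$, the expected number of flippable cycles of length $\ell$ is at most $e^{-\gamma\ell/2}$.
\end{enumerate}
\end{lemma}

\subsection{Theorem~\ref{t:clusters}}

Part (a) is trivial for $\delta\ge\frac12$ once $\kappa\ge2$. Part (b) is trivial for $\delta\ge\frac13$, since then $\frac12n^{1-r\delta}<1$. So let $\delta<\frac12$. By Lemma~\ref{l:super}(a), a.a.s.\ we can apply Lemma~\ref{l:count} to $G_\tau$, conditionally on $\calf_\tau$, with $\gamma=\Theta(n^{-\delta/2})$.

In a simple hypergraph we have the following fact.
\begin{quote}
$(*)$ A set of vertices that is even in the core, and whose members all have degree two in the core, is a disjoint union of core flippable cycles.
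\end{quote}
To see this, form a multigraph whose nodes are the edges of the core, and in which each vertex of the set joins the two core edges containing it. All its degrees are even, so it decomposes into cycles.

\begin{proof}[Proof of Theorem~\ref{t:clusters}(a)]
By Lemma~\ref{l:count}(c), a.a.s.\ every core flippable cycle has length at most $4\gamma^{-1}\log n\le n^\delta$. Let $Z$ be the set on which two solutions in the same cluster differ. By $(*)$, the core vertices of $Z$ split into core flippable cycles. Let $Y$ range over these cycles and over the singletons $\{u\}$ with $u\in Z$ free.

The set $Z+\sum_Y\widehat Y$ is even and is contained in $\{v_1,\dots,v_\tau\}$. It must be empty: if $v_j$ were its member of largest index, then $e_j$ would have exactly one point in it. So flipping the sets $\widehat Y$ one after another leads from the first solution to the second, through solutions. By Lemmas~\ref{l:W} and~\ref{l:repair},
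\[
|\widehat Y|\le n^\delta\bigl(1+n^{K\delta}\log n\bigr)\le n^{(K+2)\delta}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:clusters}(b)]
Let $\delta<\frac13$. The sum over $\ell$ of the bound in Lemma~\ref{l:count}(b) is $O(\gamma^{-3}n^{-1/2})=o(1)$. So a.a.s.\ every set of core vertices that is even in the core, and has total degree at most $2a\gamma^2n=\Theta(n^{1-\delta})$, contains only vertices of degree two in the core.

Suppose that two solutions differ on at most $n^{1-\delta}/\log^2n$ variables. The core variables among these form such a set. By $(*)$, the two solutions are in the same cluster. So steps of this size never leave a cluster.
\end{proof}

\subsection{Theorem~\ref{t:tight}}

Here we use the known fact that the satisfiability threshold lies strictly above the core threshold. Precisely, for each $r\ge3$ there is a constant $c'>c_{r,2}$ such that $X_r(n,c'/n^{r-1})$ a.a.s.\ has a solution~\cite{DM,PS}. By monotonicity, so does our system.

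\begin{proof}[Proof of Theorem~\ref{t:tight}]
Let $D=\lfloor n^{\delta/4}\rfloor\le n^{1/8}$. We will find a free vertex that lies in no even set of size at most $D$. Put $w=\beta/D$, where $\beta>0$ is a constant so small that, by Lemma~\ref{l:slow}(c), a.a.s.\ at least $D$ rounds end in $J(2w)$. Then rounds $1,\dots,D$ are over by time $\min J(w)$.

\smallskip\noindent\emph{Many free vertices have level greater than $D$.} Let $j\in J(w)$. Given $\calf_j$, the probability that $e_{j+1}$ contains a light point besides the active one is at least $(L_j-1)/R_j$. By Lemma~\ref{l:slow}(b), a.a.s.\ this is $\Omega(w^2)$ for each of the $\Theta(wn)$ times $j\in J(w)$. Comparison with a binomial variable shows that a.a.s.\ it happens $\Omega(w^3n)=\Omega(n^{5/8})$ times. On each occasion, the vertex of that second light point loses its only point without being active. So it is free, and its level exceeds $D$. Different steps give different vertices.

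\smallskip\noindent\emph{Few vertices of level greater than $D$ lie in small even sets.} Let $u$ have level greater than $D$, and let $Z$ be an even set with $u\in Z$ and $|Z|\le D$. By the pigeonhole principle, $Z$ misses $S_i$ for some $i\le D$. Discard the vertices of $Z$ of level less than $i$, which have no points in $G_{t(i)}$. What remains contains $u$, is even in $G_{t(i)}$, and consists of heavy vertices of $G_{t(i)}$. Its total degree is at most $D\log n$.

By Lemma~\ref{l:slow}(a), a.a.s.\ each $G_{t(i)}$ with $i\le D$ satisfies the hypothesis of Lemma~\ref{l:count} with $\gamma=\Theta(1/D)$. Note that $D\log n\le a\gamma^2n$. Given $\calf_{t(i)}$ for which the hypothesis holds, the expected number of vertices covered by sets as above is at most
\[
\sum_{\ell\ge1}\ell\cdot O(\ell^{1/2}e^{-\gamma\ell/2})=O(D^{5/2}).
\]
The sum over $i\le D$ is $O(D^{7/2})=O(n^{7/16})$. By Markov's inequality, a.a.s.\ there are at most $\sqrt n$ such vertices $u$.

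\smallskip
Comparing the two counts, a.a.s.\ some free vertex $u$ lies in no even set of size at most $D$. By Lemma~\ref{l:repair} with $Y=\{u\}$, some even set contains $u$ and avoids the core. Take any solution and flip this set, to obtain a second solution in the same cluster. Any sequence of solutions joining the two must change $u$ at some step. That step flips an even set containing $u$, so it changes at least $D+1>n^{\delta/4}$ variables.
\end{proof}

\section{Further directions}

The exponent in Lemma~\ref{l:W} comes from the constant $C$ in the product $\prod(1+C/i)$, which we made no attempt to optimize. It would be interesting to determine the true exponents, both for the depth and for the step size inside a cluster. It would also be good to know whether the separation $n^{1-\delta-o(1)}$ in Theorem~\ref{t:clusters}(b) is best possible. Lemma~\ref{l:silent} holds at every density, so it may be of use when $|c-c_{r,k}|=O(n^{-1/2})$, where the error term in Lemma~\ref{l:profile} is too large for our arguments.

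\appendix

\section{Proof of Lemma~\ref{l:profile}}\label{a:profile}

Give each point an independent \emph{mark}, uniform on $[0,\lambda]$. We generate the partition while STRIP runs. At each step, the partners of the active point are the $r-1$ other remaining points with the highest marks. Let $\xi_j$ be the lowest mark of a partner in step $j$, and let $\xi_0=\lambda$.

Given $\calf_j$ and the marks of all partners so far, the remaining points have independent marks, uniform on $[0,\xi_j]$. The partners in the next step are therefore uniformly random, as the model requires. When STRIP stops, we partition the remaining points uniformly.

\medskip\noindent\emph{The position of $\xi_j$.} The largest of $M$ independent uniform marks on $[0,\xi]$ is distributed as $\xi e^{-E/M}$, where $E$ is exponential with mean one. Hence, for $j\le\tau$,
\[
\log\frac\lambda{\xi_j}=\sum_{i=1}^j\sum_{l=1}^{r-1}\frac{E_{i,l}}{R_{i-1}-l},
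\]
where the $E_{i,l}$ are independent exponentials with mean one. Extend this family independently beyond time $\tau$. When $x_j\ge\mu/2$, the right side has variance $O(1/n)$ and mean
\[
\frac{r-1}r\log\frac m{m-j}+O(1/n)=\log\frac\lambda{x_j}+O(1/n).
\]
By Kolmogorov's maximal inequality, a.a.s.\ $\xi_j=x_j+O(\eta)$ for all $j\le\tau$ with $x_j\ge\mu/2$.

\medskip\noindent\emph{The heavy vertices.} Let $d_v(x)$ be the number of points of $v$ with marks below $x$. As long as no point of $v$ has been active, its degree at time $j$ is $d_v(\xi_j)$. A point of $v$ can first become active only when both quantities are below $k$, and neither ever increases. Consequently
\[
N_j=\sum_v\mathbf 1[d_v(\xi_j)=k],\qquad R_j-L_j=\sum_vd_v(\xi_j)\,\mathbf 1[d_v(\xi_j)\ge k].
\]

Consider these two sums with a fixed $x\in[0,\lambda]$ in place of $\xi_j$. Each $d_v(x)$ is binomial with $rm$ trials and mean $x$, so it is within total variation distance $O(1/n)$ of $\Po(x)$. Writing $d\,\mathbf 1[d\ge k]=d-d\,\mathbf 1[d<k]$, we see that the sums have means $n\Pr(\Po(x)=k)+O(1)$ and $nxf(x)+O(1)$.

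Changing the vertex and mark of one point changes each sum by at most $2k$. By the bounded differences inequality~\cite{McD}, each sum is within $\eta n$ of its mean with probability $1-e^{-\Omega(\log^2n)}$. A.a.s.\ this holds for all multiples $x$ of $1/n$ in $[0,\lambda]$, and no interval of length $1/n$ contains more than $2\log n$ marks. So it holds for all $x\in[0,\lambda]$, with error $O(\eta n)$. Taking $x=\xi_j=x_j+O(\eta)$ gives
\[
N_j/n=\Pr(\Po(x_j)=k)+O(\eta),\qquad(R_j-L_j)/n=x_jf(x_j)+O(\eta).
\]

\medskip\noindent\emph{Conclusion.} In particular, $N_j=\Omega(n)$. Since $k\Pr(\Po(x)=k)=x\Pr(\Po(x)=k-1)$,
\[
\theta_j\le\frac{(r-1)(k-1)kN_j}{R_j-L_j}=\rho(x_j)+O(\eta).
\]
Finally, $R_j/n=\lambda(1-j/m)=x_j(x_j/\lambda)^{1/(r-1)}$, so
\[
L_j/n=x_jf(x_j)\left[\bigl(h(x_j)/\lambda\bigr)^{1/(r-1)}-1\right]+O(\eta).
\]
By the mean value theorem, the main term is $\Theta(1)(h(x_j)-\lambda)$.\qed

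\section{Proof of Lemma~\ref{l:count}}\label{a:count}

(a) Define
\[
P(x)=\prod_{v\text{ heavy}}\bigl(1+x^{\deg v}\bigr),\qquad Q(y)=\Bigl(\sum_{i\ge0}\binom r{2i}y^{2i}\Bigr)^{R/r}.
\]
There are $[x^{2\ell}]P$ sets of heavy vertices with total degree $2\ell$. By symmetry, a given set of $2\ell$ points meets every edge evenly with probability $[y^{2\ell}]Q/\binom R{2\ell}$. So, for any $x,y>0$, the required expectation is at most
\begin{equation}\label{e:gf}
\frac{P(x)Q(y)}{(xy)^{2\ell}\binom R{2\ell}} .
\end{equation}
Put $z=2\ell/R$, and choose $x^2=(r-1)z/(1-\gamma)$ and $y^2=z/(r-1)$. If $a$ is small, then $x,y,z\le\frac12$, and
\begin{align*}
P(x)&\le\exp(Nx^2+nx^3)\le\exp\bigl(\ell+O(\ell\sqrt z)\bigr),\\
Q(y)&\le\exp\Bigl(\frac Rr\binom r2y^2+O(ny^4)\Bigr)=\exp\bigl(\ell+O(\ell z)\bigr),\\
\binom R{2\ell}&\ge\frac{(R-2\ell)^{2\ell}}{(2\ell)!}=\Omega(\ell^{-1/2})\Bigl(\frac{e(1-z)}z\Bigr)^{2\ell}.
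\end{align*}
As $(xy)^2=z^2/(1-\gamma)$, the bound~\eqref{e:gf} is $O(\ell^{1/2})(1-\gamma)^\ell e^{O(\ell\sqrt z)}$. Since $\sqrt z=O(\sqrt a\,\gamma)$, this is $O(\ell^{1/2}e^{-\gamma\ell/2})$ when $a$ is small enough.

\medskip
(b) To count only the sets that include a vertex of degree at least three, we may multiply $P(x)$ in~\eqref{e:gf} by $\sum_{\deg v\ge3}x^{\deg v}$. This factor is at most $nx^3=O(\ell^{3/2}n^{-1/2})$.

\medskip
(c) There are $\prod_{i=0}^{\ell-1}(2N-2i)$ ways to list $\ell$ vertices of degree two and order the two points of each. Pair the second point of each vertex with the first point of the next, cyclically. The probability that these $\ell$ pairs lie inside $\ell$ distinct edges is
\[
\prod_{i=0}^{\ell-1}\frac{R-ri}{R-2i}\cdot\frac{r-1}{R-2i-1}\le\prod_{i=0}^{\ell-1}\frac{r-1}{R-2i-1}.
\]
Since $2N\le R-1$, we have $(2N-2i)/(R-2i-1)\le2N/(R-1)$. So the expected number of flippable cycles of length $\ell$ is at most
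\[
\Bigl(\frac{2(r-1)N}{R-1}\Bigr)^\ell\le\bigl(1-\gamma+O(1/n)\bigr)^\ell\le e^{-\gamma\ell/2}.
\]
This completes the proof.\qed

\end{document}
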